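# Overlaps between individual eigenvectors of spiked, correlated random matrices: from a universal formula to the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Wigner matrices that share part of their noise and carry perturbations of low rank. We prove that one formula gives the scalar product of any eigenvector of the first matrix with any eigenvector of the second. For bounded rank its error, $N^{-1/2+\varepsilon}$, is optimal. The formula requires neither Gaussian entries nor a gap between outliers and bulk. For Gaussian entries we also find the limit law of individual overlaps. It is normal when one eigenvector belongs to the bulk or to a non-critical edge. At the threshold where outliers appear, the overlap of the leading eigenvectors is of order $N^{-1/3}$ and factorizes into boundary values of two independent stochastic Airy eigenfunctions.

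## I. Introduction

A sufficiently strong low-rank perturbation pulls an eigenvalue out of the spectrum of a large random matrix [1]. This is the Baik–Ben Arous–Péché (BBP) transition [2]. For a single matrix, the associated eigenvector is well understood away from the threshold [3,4]. In the critical window, the Gaussian case has been solved for eigenvalues [5] and for eigenvectors [6,7].

Less is known about two matrices with correlated noise. Bun, Bouchaud and Potters [8] computed the mean squared overlap of bulk eigenvectors. Pacco and Ros [9] treated two correlated matrices of the Gaussian Orthogonal Ensemble (GOE) with one special row and column. Their main results are the mean squared outlier–outlier and outlier–bulk overlaps. These are obtained by a formal expansion of averaged resolvents, for outliers at a finite distance from the bulk, with an implicit average over neighbouring bulk eigenvalues.

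In this work we prove both formulas and go beyond them in three ways.

1. We give an identity, valid with overwhelming probability, for every pair of eigenvectors. It allows non-Gaussian entries, growing rank and any bounded spike strength, including the critical one.
2. In the Gaussian case we obtain the full law of a single overlap, up to the edge of the spectrum, without averaging over eigenvalues.
3. We find the law of the overlap in the critical window, where the outlier formula of [9] vanishes to leading order.

Among related rigorous results, Ref. [10] gives optimal upper bounds for bulk overlaps of two deformations of the same Wigner matrix. Refs. [11,12] study the decorrelation of eigenvectors of unspiked matrices under resampling, and Ref. [13] treats correlated signals with independent noises. Normality of eigenvector projections of one matrix is proved in [14–16]. The bulk–bulk case of Theorem 2(b) is close to those results and is included for completeness. To our knowledge, Theorems 1 and 3 and the outlier case of Theorem 2 are new.

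Section II defines the ensembles and Section III states the results. Section IV outlines the proofs, Section V discusses two applications, and Section VI concludes. Complete proofs are in the Appendices.

## II. Perturbed, coupled Wigner matrices

### A. The matrix ensembles

A *Wigner matrix* is a real symmetric $N\times N$ matrix whose entries are centred and independent up to symmetry, with $\mathbb E X_{kl}^2=(1+\delta_{kl})/N$ and $\mathbb E|\sqrt N X_{kl}|^p\le C_p$ for all $p$. An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, its probability exceeds $1-N^{-D}$ for large $N$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le N^\varepsilon\zeta$ w.o.p. for every $\varepsilon>0$.

Let $X,W^0,W^1$ be independent Wigner matrices and fix $\rho\in[0,1)$. For $a=0,1$ set
$$
B^a=\sqrt\rho\,X+\sqrt{1-\rho}\,W^a,\qquad M^a=\begin{pmatrix}B^a&0\\0&0_d\end{pmatrix}+P^a ,\qquad 0\le d\le N. \tag{1}
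$$
The matrices $P^a$ are symmetric, of rank at most $r=r(N)\ge1$, and $\|P^a\|\le C$ w.o.p. The pair $(P^0,P^1)$ may be random, but it is independent of $(X,W^0,W^1)$.

We denote the eigenvalues of $M^a$ by $\lambda^a_1\ge\lambda^a_2\ge\dots$ and its unit eigenvectors, taken with independent random signs, by $u^a_i=(v^a_i,\alpha^a_i)\in\mathbb R^N\times\mathbb R^d$. The vector
$$
f^a_i=(\lambda^a_i-B^a)v^a_i
$$
consists of the first $N$ coordinates of $P^au^a_i$.

The *bordered ensemble* is the case
$$
M^a=\begin{pmatrix}B^a&m^a\\ (m^a)^T&c^a\end{pmatrix},\qquad f^a_i=\alpha^a_i\,m^a . \tag{2}
$$
Here the pairs $\sqrt N(m^0_k,m^1_k)$ are i.i.d. and centred, with a fixed law having all moments, variances $\Delta_0^2,\Delta_1^2>0$ and covariance $\gamma$. The corner is $c^a=\mu_a+O_\prec(N^{-1/2})$, where $\mu_a$ may depend on $N$ but converges.

We call (2) *regular Gaussian* if:

- all entries are jointly Gaussian, and the corners are independent of the other entries;
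- the vectors $\sqrt N(m^0_k,m^1_k)$ and $\sqrt N(c^0-\mu_0,c^1-\mu_1)$ are centred with fixed invertible covariance matrices.

Up to a scalar factor, the ensemble of [9] is the Gaussian case of (2), with $\sigma=1$, $\rho=\sigma_H^2$ and $\gamma=\Delta_h^2$. It is regular when the variances $\Delta_{w,a}^2$ and $v_{w,a}^2$ of [9] are positive.

### B. Spectral properties and outliers

Let $\nu_{\rm sc}$ be the semicircle law on $[-2,2]$ and $g(z)=\int(z-x)^{-1}d\nu_{\rm sc}(x)$, so that $g+1/g=z$. For real $\lambda$ put $g(\lambda)=g(\lambda-i0)$ and $h(\lambda)=\operatorname{Re}g(\lambda)\in[-1,1]$. Define
$$
\Psi(t,t')=\frac{tt'}{1-\rho tt'},\qquad D_a(z)=z-\mu_a-\Delta_a^2g(z).
$$

In the bordered ensemble, the eigenvalues of $M^a$ interlace those of $B^a$. An eigenvalue outside the spectrum of $B^a$ satisfies
$$
\lambda-c^a=m^a\cdot(\lambda-B^a)^{-1}m^a,\qquad \alpha^{-2}=1+m^a\cdot(\lambda-B^a)^{-2}m^a. \tag{3}
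$$
By the isotropic law, recalled in (A3), the outliers therefore converge to the zeros $x$ of $D_a$ with $|x|>2$. For fixed parameters, $\lambda=x+O_\prec(N^{-1/2})$ and $\alpha^2=\mathfrak q_a+O_\prec(N^{-1/2})$, where $\mathfrak q_a=1/D_a'(x)$. The threshold at the upper edge is $D_a(2)=0$.

## III. Eigenvector overlaps

### A. Overlaps of arbitrary eigenvectors

**Theorem 1.** *In the ensemble (1), with $h^a_i=h(\lambda^a_i)$, simultaneously for all $i,j$,*
$$
u^0_i\cdot u^1_j=\alpha^0_i\cdot\alpha^1_j+\Psi(h^0_i,h^1_j)\,f^0_i\cdot f^1_j+O_\prec\big(rN^{-1/2}\big). \tag{4}
$$
*If $r$ is bounded, then also*
$$
|f^a_i|^2\prec N^{-1/3}+(|\lambda_i^a|-2)_+^{1/2}. \tag{5}
$$
*Both estimates are uniform for $\rho$ in compact subsets of $[0,1)$.*

Up to the error, the overlap is thus determined by the eigenvalues and by the projections of the eigenvectors on the perturbations. The exponent $1/2$ cannot be improved: for $d=0$ and $P^a=0$ the main terms vanish, while $\sum_j(u_i^0\cdot u_j^1)^2=1$.

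In the bordered ensemble $m^0\cdot m^1=\gamma+O_\prec(N^{-1/2})$, so (4) becomes
$$
u^0_i\cdot u^1_j=\alpha^0_i\alpha^1_j\big[1+\gamma\Psi(h^0_i,h^1_j)\big]+O_\prec(N^{-1/2}). \tag{6}
$$
For two outliers, the square of (6) is $\mathfrak q_0\mathfrak q_1[1+\gamma\Psi]^2+O_\prec(N^{-1/2})$. This is the outlier–outlier formula of [9], now valid sample by sample and for non-Gaussian entries.

### B. Overlaps with a bulk or non-critical edge eigenvector

Consider the bordered ensemble and indices $i=i(N)$, $j=j(N)$. We assume that, w.o.p.,
$$
\lambda^0_i\to x,\qquad \lambda^1_j\to y\in[-2,2],\qquad (|\lambda_j^1|-2)_+\prec N^{-2/3},\qquad D_1(y)\ne0. \tag{7}
$$
The last condition is automatic for $|y|<2$. The conditions on $\lambda_j^1$ follow from rigidity and interlacing if $2\le j\le N$ and $j/N$ converges.

They also hold for $j=1$ if $D_1(2)>0$ in the limit. Indeed, if $\lambda_1^1>2+N^{-2/3+\varepsilon}$, then (3) and the isotropic law outside the spectrum [21] give $2-\mu_1\le\Delta_1^2+o(1)$, a contradiction.

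For $|x|\le2$ define
$$
V(x,y)=\frac{1-\rho^2}{(1-\rho^2)^2-\rho(1+\rho^2)xy+\rho^2(x^2+y^2)}. \tag{8}
$$
For an outlier, $|x|>2$, put $h=g(x)$ and $Q=1-\rho hy+\rho^2h^2$, and define
$$
V(x,y)=\mathfrak q_0\left\{\frac{h^2}{Q^2}\left[\Delta_0^2\frac{1-\rho^2h^2}{1-h^2}-\frac{\gamma^2}{\Delta_1^2}\right]+\frac{\Delta_1^2}{|D_1(y)|^2}\left[1+\frac{\gamma h}{Q}\Big(\frac{y-\mu_1}{\Delta_1^2}-\rho h\Big)\right]^2\right\}. \tag{9}
$$
Here $|D_1(y)|^2=(y-\mu_1)^2-\Delta_1^2y(y-\mu_1)+\Delta_1^4$. Eq. (8) is the bulk kernel of [8]. Eq. (9) is a short evaluation of the residue that defines the outlier–bulk overlap in Appendix D of [9].

**Theorem 2.** *Assume (7).*

*(a) Let $|x|>2$ and $\delta\in(0,1)$, with any admissible entry distributions. Define $\eta$ by $N\eta\operatorname{Im}g(\lambda^1_j-i\eta)=N^\delta$, and let $\chi_k=\eta^2/[(\lambda^1_k-\lambda_j^1)^2+\eta^2]$. Then, in probability,*
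$$
\frac{N\sum_k\chi_k\,(u^0_i\cdot u^1_k)^2}{\sum_k\chi_k}\to V(x,y).
$$

*(b) In the regular Gaussian ensemble, for every $x$,*
$$
\sqrt N\,u^0_i\cdot u^1_j\Rightarrow\mathcal N\big(0,V(x,y)\big),
$$
*and all moments converge.*

Part (a) shows that the outlier–bulk formula is universal, down to averages over $N^\delta$ eigenvalues. Part (b) removes the average and gives the whole law. It puts no restriction on the first eigenvector, which may be critical.

### C. Overlaps in the critical window

Let $\Lambda_1(w)<\Lambda_2(w)<\dots$ be the eigenvalues of the stochastic Airy operator
$$
-\frac{d^2}{d\xi^2}+\xi+2b'(\xi)\quad\text{on }L^2(\mathbb R_+),\qquad \varphi'(0)=w\varphi(0),
$$
where $b$ is a standard Brownian motion [5]. Let $\varphi_{k,w}$ be its normalized eigenfunctions.

**Theorem 3.** *In the bordered ensemble, let $X,W^0,W^1$ be GOE matrices, and let $\mu_a=2-\Delta_a^2(1+w_aN^{-1/3})$ with $w_a\in\mathbb R$ fixed. Then, jointly for finitely many fixed $i,j$,*
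$$
N^{2/3}(u^0_i\cdot u^1_j)^2\Rightarrow\frac{1}{\Delta_0^2\Delta_1^2}\Big(1+\frac{\gamma}{1-\rho}\Big)^2\varphi^0_{i,w_0}(0)^2\,\varphi^1_{j,w_1}(0)^2, \tag{10}
$$
*where $\varphi^0$ and $\varphi^1$ belong to two independent copies of the operator.*

The correlation of the noise survives only in the prefactor. The law of each factor separately is the one obtained, in a different representation, in [7].

## IV. Overview of the proofs

For an eigenpair and $z=\lambda-i\eta$, the equation $(\lambda-B)v=f$ can be rewritten as
$$
v=G(z)f-i\eta\,G(z)v,\qquad G(z)=(z-B)^{-1}. \tag{11}
$$
We take $\eta$ slightly above the level spacing. The last term is then of order $N^{-1/2}$ in any fixed direction. In the first term, a local law [17] replaces $G$ by a bounded function of the shared matrix $X$. The error of this replacement is multiplied by $|f|$, and the product is of order $N^{-1/2}$ wherever $\lambda$ lies. Applying this to the two matrices in turn gives Theorem 1 (Appendices A and B).

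For Theorem 2 we show that randomly rotating a few neighbouring eigenvectors of $M^1$ barely changes the joint law of the pair. Their overlaps with $u_i^0$ are then uniformly distributed on a sphere, whose radius is fixed by the local law (Appendix C). Local rotational invariance is a familiar heuristic in quantum chaos [18]. Here it is proved in total variation.

For Theorem 3, we insert Theorem 1 into the Gaussian covariance identity, a standard tool in the study of chaos [19]. This shows that the two spectral edges are asymptotically independent. Differentiating the eigenvalues with respect to the spike then gives the eigenvector components (Appendix D).

## V. Two special cases

### Repeated measurements of one signal

Take $M^a=B^a+\mu_aee^T$ with a unit vector $e$. For any entry distribution, Theorem 1 gives
$$
u_i^0\cdot u_j^1=\mu_0\mu_1\Psi(h_i^0,h_j^1)(u_i^0\cdot e)(u_j^1\cdot e)+O_\prec(N^{-1/2}).
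$$
With GOE noise this model is the regular Gaussian ensemble with $\Delta_a=1$ and $\gamma=\rho$. For $\mu_0=\mu_1=\mu\ge0$, the two leading eigenvectors behave as follows.

| Regime | Overlap |
|---|---|
| $\mu<1$ | $\sqrt N\,u_1^0\cdot u_1^1\Rightarrow\mathcal N\big(0,(1+\rho)/(1-\rho)^3\big)$ |
| $\mu=1-wN^{-1/3}$ | $N^{1/3}\lvert u_1^0\cdot u_1^1\rvert\Rightarrow\lvert\varphi^0_{1,w}(0)\varphi^1_{1,w}(0)\rvert/(1-\rho)$ |
| $\mu>1$ | $\lvert u_1^0\cdot u_1^1\rvert=(\mu^2-1)/(\mu^2-\rho)+O_\prec(N^{-1/2})$ |

The limit in the last line is the one predicted in [9].

### Hessians of random landscapes

Consider two stationary points of the spherical $p$-spin landscape, with overlap $q\in[0,1)$. In the bases used in [9], their conditioned Hessians form a bordered pair with $\rho=q^{p-2}$, up to shifts and a scale factor.

The last vectors of those two bases have scalar product $-q$. The scalar product of two Hessian eigenvectors in the ambient space is therefore $v_i^0\cdot v_j^1-q\,\alpha_i^0\alpha_j^1$. By (6), it equals
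$$
\alpha_i^0\alpha_j^1\big[\gamma\Psi(h_i^0,h_j^1)-q\big]+O_\prec(N^{-1/2}),
$$
where $\gamma$ is the covariance of the borders in those bases. This gives the angle between any two modes, including modes that are about to leave the bulk.

## VI. Conclusion

We have reduced every overlap between two correlated, spiked Wigner matrices to single-matrix quantities, with an optimal error for bounded rank. For Gaussian entries we have found the limit laws in the bulk, at non-critical edges and in the BBP window.

Several questions remain open. Theorems 2(b) and 3 use Gaussian noise, and Theorem 2(b) needs invertible covariances. For two eigenvectors at critical edges with growing indices, we obtain (4) but no limit law. We do not treat $\rho\to1$, nor the $1/N$ corrections to the bulk average computed in [9].

## Appendix A: Resolvent estimates

### 1. Known results

We write $z=E-i\eta$ with $\eta>0$, so that $\operatorname{Im}g>0$. We also set $\kappa=\big||E|-2\big|$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. For bounded $z$,
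$$
\operatorname{Im}g\asymp\begin{cases}\sqrt{\kappa+\eta},&|E|\le2,\\ \eta/\sqrt{\kappa+\eta},&|E|\ge2,\end{cases}\qquad |g'|\lesssim(\kappa+\eta)^{-1/2}. \tag{A1}
$$
Consequently $\operatorname{Im}g\gtrsim\eta$ and $|g(z)-h(E)|\lesssim\operatorname{Im}g(z)$.

Fix $\tau>0$ and let
$$
\mathcal D=\{|E|\le\tau^{-1},\ N^{-1+\tau}\le\eta\le\tau^{-1}\},\qquad \psi=\sqrt{\frac{\operatorname{Im}g}{N\eta}}+\frac1{N\eta}.
$$
For a matrix $Y$, the notation $Y=O_\prec(\phi)$ means $p\cdot Yp'\prec\phi$ for all deterministic unit vectors $p,p'$.

For a Wigner matrix $Y$ with resolvent $G$, the local laws [20,21] state that on $\mathcal D$
$$
\operatorname{tr}G-g\prec(N\eta)^{-1},\qquad G-g=O_\prec(\psi). \tag{A2}
$$
Moreover, the $k$-th eigenvalue is within $O_\prec\big(N^{-2/3}\min(k,N+1-k)^{-1/3}\big)$ of its semicircle quantile. If $F$ is analytic and bounded on a fixed neighbourhood of $[-2,2]$, it follows that
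$$
\operatorname{tr}F(Y)-\int F\,d\nu_{\rm sc}\prec N^{-1},\qquad F(Y)-\int F\,d\nu_{\rm sc}=O_\prec(N^{-1/2}). \tag{A3}
$$
All quantities below are $N^C$-Lipschitz in their spectral parameters. By a union bound over a grid, the estimates hold simultaneously in those parameters, which may therefore be random.

### 2. Averaging over one part of the noise

Let $A=\sqrt b\,Y$ with $0\le b\le b_0<1$, and define
$$
R_t=t\,(1-tA+bt^2)^{-1}.
$$
At a point $2\cos\vartheta$ of the spectrum of $Y$, the denominator is $(1-\sqrt b\,te^{i\vartheta})(1-\sqrt b\,te^{-i\vartheta})$. So, w.o.p., $R_t$ is analytic and bounded on a fixed disc of radius larger than one. In particular it is Lipschitz for $|t|\le1$, and $\|\operatorname{Im}R_t\|\lesssim|\operatorname{Im}t|$ there.

The scalar function defining $R_t$ is $\sum_nb^{n/2}t^{n+1}U_n(\cdot/2)$, where the Chebyshev polynomials $U_n(\cdot/2)$ are orthonormal for $\nu_{\rm sc}$. Hence (A3) gives
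$$
R_tR_{t'}=\frac{tt'}{1-btt'}+O_\prec(N^{-1/2}),\qquad |t|,|t'|\le1. \tag{A4}
$$

**Lemma 1.** *Let $W=\sqrt s\,Y'$, where $s=1-b$ and $Y'$ is a Wigner matrix, and let $G=(z-A-W)^{-1}$. If $p,p'$ are unit vectors and $(Y,p,p')$ is independent of $W$, then $p\cdot(G-R_{g(z)})p'\prec\psi$ on $\mathcal D$.*

*Proof.* The sum $A+W$ is a Wigner matrix. By Markov's inequality we may condition on $(A,p,p')$, with $A$ in a set of overwhelming probability on which the estimates above hold for $A$, and $\operatorname{tr}G-g\prec(N\eta)^{-1}$ holds conditionally.

Put
$$
\Pi(Z)=1-\big(z-A-s\operatorname{tr}Z-sZ^T/N\big)Z,
$$
where $s\operatorname{tr}Z+sZ^T/N=\mathbb E[WZW]$. Let $\Gamma$ be the unique solution of $\Pi(\Gamma)=0$ with $\operatorname{Im}\Gamma\ge0$. Theorem 1.5 of [17] states the following. If $z\in\mathcal D$, $\|\Gamma\|\lesssim1$ and $G-\Gamma=O_\prec(\phi)$ with $N^{-1}\le\phi\le N^{\tau/10}$, then
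$$
\Pi(G)=O_\prec\Big((1+\phi)^3\sqrt{(\|\operatorname{Im}\Gamma\|+\phi+\eta)/(N\eta)}\Big). \tag{A5}
$$

*The deterministic solution.* By uniqueness, $\Gamma$ commutes with every orthogonal matrix that commutes with $A$, so it is a function of $A$. Let $a_k$ be the eigenvalues of $A$, and put $\omega=\operatorname{tr}\Gamma$ and $\zeta=z-s\omega$. Then
$$
\Gamma_k^{-1}=\zeta-a_k-s\Gamma_k/N.
$$
Imaginary parts give $\operatorname{Im}\Gamma_k> s|\Gamma_k|^2\operatorname{Im}\omega$, whence $s\operatorname{tr}|\Gamma|^2\le1$. In particular $|s\Gamma_k/N|\le N^{-1/2}$, and so
$$
\frac1N\sum_k\big(|\zeta-a_k|+N^{-1/2}\big)^{-2}\le\frac1s.
$$
If $\zeta$ were within a small fixed distance $\delta$ of $[-2\sqrt b,2\sqrt b]$, a fraction $\gtrsim\delta^{3/2}$ of the $a_k$ would lie within $2\delta$ of $\zeta$. The left side would then be $\gtrsim\delta^{-1/2}$. So $\zeta$ stays a fixed distance away from that interval. Thus $\|\Gamma\|\lesssim1$ and $\|\Gamma-(\zeta-A)^{-1}\|\lesssim N^{-1}$.

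By (A3), $b\omega^2-\zeta\omega+1\prec N^{-1}$. Equivalently, $\omega+1/\omega=z'$ with $z'-z\prec N^{-1}$. Since $\operatorname{Im}z'<0<\operatorname{Im}\omega$, we have $\omega=g(z')$, and so $\omega-g\prec(N\eta)^{-1}$. As $R:=R_g=(z-sg-A)^{-1}$, we conclude that $\|\Gamma-R\|\prec(N\eta)^{-1}$.

*Iteration.* The definition of $\Pi$ gives
$$
G-R=-R\,\Pi(G)+s(\operatorname{tr}G-g)RG+sRG^2/N.
$$
Suppose that $G-R=O_\prec(\phi)$ with $(N\eta)^{-1}\le\phi\le N^{\tau/10}$. We use (A5), and for the last term the Ward identity $\eta|Gp|^2=\operatorname{Im}p\cdot Gp$. The bound improves to
$$
\phi'=(1+\phi)^3\sqrt{\frac{\operatorname{Im}g+\phi}{N\eta}}+\frac{1+\phi}{N\eta}.
$$
One step gives $\phi'\le1$. After that $\phi'\lesssim\psi+\sqrt{\psi\phi}$, so iteration yields $G-R=O_\prec(\psi)$.

It remains to obtain the initial bound, which is trivial for $\eta\ge1$. The function $\eta\operatorname{Im}p\cdot Gp$ increases with $\eta$, and $|\partial_\eta\,p\cdot Gp|\le\eta^{-1}\operatorname{Im}p\cdot Gp$. So $G=O_\prec(1)$ at height $\eta$ implies $G=O_\prec(N^{\tau/10})$ down to height $\eta N^{-\tau/10}$. Finitely many such steps cover $\mathcal D$. ∎

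## Appendix B: Proof of Theorem 1

Fix $\varepsilon>0$. We may assume $r\le N^{1/2-\varepsilon}$, since otherwise (4) holds trivially with error $N^\varepsilon rN^{-1/2}$. Let $R_t$ be built from $A=\sqrt\rho\,X$.

Let $\mathcal E^a$ be the projection of the range of $P^a$ on the first $N$ coordinates. This space has dimension at most $r$, contains every $f^a_i$, and is independent of the Wigner matrices.

**Lemma 2.** *If $(p,X,P^a)$ is independent of $W^a$, then, for all $i$,*
$$
p\cdot v_i^a=p\cdot R_{h_i^a}f_i^a+O_\prec\big(|p|\,N^{\varepsilon/2}rN^{-1/2}\big).
$$

*Proof.* We drop the indices and take $|p|=1$. Put $K=N^\varepsilon r^2$, and choose $z=\lambda-i\eta$ with
$$
N\eta\operatorname{Im}g(z)=K.
$$
This is possible because $\eta\operatorname{Im}g$ increases continuously from $0$ to $1$. We have $K/N\le\eta\lesssim(K/N)^{1/2}$, so $z\in\mathcal D$ for small $\tau$. Also $\psi\le2K^{-1/2}\operatorname{Im}g$.

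We first bound $f$. Apply (A2) to an orthonormal basis of $\mathcal E$. It gives
$$
f\cdot Gf-g|f|^2\prec r\psi|f|^2\le2N^{-\varepsilon/2}|f|^2\operatorname{Im}g .
$$
On the other hand, $|Gf|=|G(\lambda-B)v|\le1$, so $\operatorname{Im}f\cdot Gf=\eta|Gf|^2\le\eta$. Therefore, w.o.p.,
$$
|f|^2\le2\eta/\operatorname{Im}g. \tag{B1}
$$

We now use (11). By Lemma 1, $\operatorname{Im}p\cdot Gp\lesssim\operatorname{Im}g$ w.o.p. Hence
$$
\eta|p\cdot Gv|\le(\eta\operatorname{Im}p\cdot Gp)^{1/2}\lesssim(K/N)^{1/2}.
$$
Lemma 1, applied to $p$ and the basis of $\mathcal E$, together with (B1), gives
$$
p\cdot(G-R_g)f\prec\sqrt r\,\psi|f|\lesssim(r/N)^{1/2}.
$$
Finally, $\|R_g-R_{h(\lambda)}\|\,|f|\lesssim|f|\operatorname{Im}g\lesssim(K/N)^{1/2}$. Adding the three errors proves the lemma. ∎

The vector $v_i^0$ does not depend on $W^1$, so Lemma 2 applies to $M^1$ with $p=v_i^0$. The bounded vector $R_{h_j^1}f_j^1$ does not depend on $W^0$, so the lemma then applies to $M^0$ with this vector. After a union bound over $i,j$,
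$$
v_i^0\cdot v_j^1=f_i^0\cdot R_{h_i^0}R_{h_j^1}f_j^1+O_\prec\big(N^{\varepsilon/2}rN^{-1/2}\big).
$$
Apply (A4) to orthonormal bases of $\mathcal E^0$ and $\mathcal E^1$. This replaces $R_{h_i^0}R_{h_j^1}$ by $\Psi(h_i^0,h_j^1)$, at a cost $O_\prec(rN^{-1/2})$. Since $\varepsilon$ is arbitrary, (4) follows.

For (5) we combine (B1) and (A1). If $|\lambda|\le2$ or $\eta\ge\kappa$, then $\operatorname{Im}g\gtrsim\sqrt\eta$, so $|f|^2\lesssim\sqrt\eta\lesssim(K/N)^{1/3}$. Otherwise $|f|^2\lesssim\sqrt\kappa$. All constants are uniform for $\rho\le\rho_0<1$. ∎

## Appendix C: Proof of Theorem 2

Write $u_i^0=u=(v,\alpha)$, $o_k=u\cdot u_k^1$ and $\mathcal G=(z-M^1)^{-1}$. Take $z=\lambda_j^1-i\eta$ with $N\eta\operatorname{Im}g=K=N^\delta$. Then $\eta\to0$ and $\psi\lesssim K^{-1/2}\operatorname{Im}g$. By (7), $|D_1(z)|\gtrsim1$ w.o.p.

### 1. The local average

With $G=(z-B^1)^{-1}$, Schur's formula reads
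$$
u\cdot\mathcal Gu=v\cdot Gv+\frac{(\alpha+v\cdot Gm^1)^2}{z-c^1-m^1\cdot Gm^1}.
$$
By (A2), the denominator is $D_1(z)+O_\prec(\psi)$. To the other terms we apply Lemma 1, with one of two splittings of $B^1$:

- if $|x|>2$, we take $A=\sqrt\rho\,X$;
- if $|x|\le2$ and the ensemble is Gaussian, we take $A=\rho B^0$ and $b=\rho^2$, since $B^1-\rho B^0$ is then independent of $B^0$.

In both cases $u\cdot\mathcal Gu=F(g)+O_\prec(\psi)$, where
$$
F(t)=F_1(t)+\frac{F_2(t)}{t^{-1}+(1-\Delta_1^2)t-\mu_1},\qquad F_1=v\cdot R_tv,\qquad F_2=(\alpha+v\cdot R_tm^1)^2.
$$
W.o.p., $F_1$ and $F_2$ are bounded and analytic on a fixed disc of radius larger than one, and real on the real axis. By Vitali's theorem, pointwise convergence in probability on the unit disc implies uniform convergence there, together with derivatives.

*Case $|x|>2$.* Here $v=\alpha G_0(\lambda_i^0)m^0$, with $G_0(\zeta)=(\zeta-B^0)^{-1}$, and $\alpha^2\to\mathfrak q_0$. For non-real $\zeta$, Lemma 1 and (A4) give $\operatorname{tr}G_0(\zeta)R_t\to\Psi(g(\zeta),t)$.

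The borders are independent of $X$ and $W^0$, so their bilinear forms concentrate:
$$
m^0\cdot G_0R_tm^1=\gamma\operatorname{tr}G_0R_t+o(1),\qquad m^0\cdot G_0R_tG_0m^0=-\Delta_0^2\,\partial_\zeta\operatorname{tr}G_0R_t+o(1).
$$
These functions are bounded and analytic for $\zeta$ near $x$. The convergence is therefore locally uniform, and we may set $\zeta=\lambda^0_i$. Using $g'(x)=-h^2/(1-h^2)$, we obtain
$$
F_1\to\mathfrak q_0\Delta_0^2\frac{h^2}{1-h^2}\frac{t}{(1-\rho ht)^2},\qquad F_2\to\mathfrak q_0\big[1+\gamma\Psi(h,t)\big]^2.
$$

*Case $|x|\le2$.* By (5), $\alpha\to0$. Hence $|v|\to1$ and $|(B^0-x)v|\to0$, which gives
$$
R_tv=\frac{t}{1-\rho xt+\rho^2t^2}\,v+o(1).
$$
The vector $m^1$ equals $(\gamma/\Delta_0^2)m^0$ plus a Gaussian vector independent of $M^0$. Since $v\cdot m^0=(\lambda_i^0-c^0)\alpha\to0$, we get $v\cdot m^1\to0$. Therefore $F_1\to t/(1-\rho xt+\rho^2t^2)$ and $F_2\to0$.

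*Imaginary parts.* Write $[F]=\operatorname{Im}F(t)/\operatorname{Im}t$. This is the divided difference of $F$ at $t$ and $\bar t$, so it extends continuously to real $t$. We evaluate the limits at $t=g(y)$, where $|t|=1$ and $t+\bar t=y$.

In the second case, $[t/(1-\rho xt+\rho^2t^2)]=(1-\rho^2)/|\bar t-\rho x+\rho^2t|^2$, which is (8).

In the first case,
$$
\Big[\frac t{(1-\rho ht)^2}\Big]=\frac{1-\rho^2h^2}{Q^2},\qquad \Psi(h,t)=\frac{ht-\rho h^2}{Q},\qquad [D_1]=-\Delta_1^2 .
$$
Comparing real and imaginary parts shows that $1+\gamma\Psi=\beta_0-\beta_1D_1$, with the real coefficients
$$
\beta_0=1+\frac{\gamma h}{Q}\Big(\frac{y-\mu_1}{\Delta_1^2}-\rho h\Big),\qquad \beta_1=\frac{\gamma h}{Q\Delta_1^2}.
$$
Hence $[(1+\gamma\Psi)^2/D_1]=\Delta_1^2\beta_0^2/|D_1|^2-\Delta_1^2\beta_1^2$. Adding the contribution of $F_1$ gives (9). The values $y=\pm2$ follow by continuity.

Now $\sum_k\chi_ko_k^2=\eta\operatorname{Im}u\cdot\mathcal Gu$. By interlacing and (A2), $\sum_k\chi_k=\eta\operatorname{Im}\operatorname{Tr}\mathcal G=K+O_\prec(1)$. In both cases we have proved that
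$$
\frac NK\sum_k\chi_ko_k^2\to V(x,y)\ \text{in probability},\qquad \frac NK\sum_k\chi_ko_k^2\le C\ \text{w.o.p.} \tag{C1}
$$
This contains part (a). Since $\chi_j=1$ and $\delta$ is arbitrary, it also gives $No_j^2\prec1$.

### 2. Rotating neighbouring eigenvectors

From now on the ensemble is regular Gaussian. Let $\eta_1$ and $\eta_2$ correspond to $K_1=N^{1/20}$ and $K_2=N^{1/10}$, and put
$$
J=\{k:|\lambda_k^1-\lambda_j^1|\le\eta_2\}.
$$
By (7) and (A1), $\operatorname{Im}g\asymp\sqrt{\kappa+\eta}$ at both heights, so $\eta_2\lesssim N^{-3/5}$. The weights at height $\eta_2$ are at least $1/2$ on $J$. Also, the corner entry of $\mathcal G$ is $1/D_1+O_\prec(\psi)$, whose imaginary part is $\lesssim\operatorname{Im}g$. Hence, w.o.p.,
$$
|J|\lesssim K_2,\qquad \sum_{k\in J}(\alpha_k^1)^2\lesssim K_2/N. \tag{C2}
$$

Write $M^1=ULU^T$ with $L$ diagonal and ordered. Let $O$ be a Haar orthogonal matrix acting on the indices in $J$, independent of everything else given $L$. Put $M_O=UOLO^TU^T$.

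**Lemma 3.** *The laws of $(M^0,L,U)$ and $(M^0,L,UO)$ differ by $O(N^{-1/20})$ in total variation.*

*Proof.* Lebesgue measure on symmetric matrices is the product of a measure on $L$ and Haar measure on $U$. The set $J$ depends only on $L$, so $U\mapsto UO$ preserves this measure.

Let $\pi_1$ be the density of $M^1$, and let $\pi(\cdot|M^1)$ be the conditional law of $M^0$. The distance is at most
$$
\mathbb E\big(1-\pi_1(M_O)/\pi_1(M^1)\big)_++\mathbb E\,d_{\rm TV}\big(\pi(\cdot|M^1),\pi(\cdot|M_O)\big).
$$

Let $e$ be the last basis vector. Up to a constant, $-N^{-1}\log\pi_1(M)$ is the sum of $\frac14\operatorname{Tr}M^2$, a multiple of $e\cdot M^2e$, and a quadratic polynomial in $e\cdot Me$. All coefficients are bounded.

The rotation preserves $\operatorname{Tr}M^2$ and $\sum_{k\in J}(\alpha_k^1)^2$. It therefore changes $e\cdot Me$ and $e\cdot M^2e$ by $O\big(\eta_2\sum_{k\in J}(\alpha_k^1)^2\big)$. By (C2), $\log\pi_1$ changes by $O(\eta_2K_2)=O(N^{-1/2})$ w.o.p.

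Given $M^1$, the entries of $M^0$ are independent Gaussians, up to symmetry, with variances $\gtrsim1/N$. Each mean is an affine function, with bounded slope, of the corresponding entry of $M^1$. So the second distance is, w.o.p.,
$$
\lesssim\sqrt N\,\|M_O-M^1\|_{\rm HS}\lesssim\sqrt{N|J|}\,\eta_2\lesssim N^{-1/20}.\qquad∎
$$

### 3. The radius of the sphere

By Lemma 3, outside an event of probability $O(N^{-1/20})$ we may write
$$
(o_k)_{k\in J}=\varrho\,\theta,
$$
where $\varrho\ge0$ and, given $L$, the vector $\theta$ is uniform on the unit sphere of $\mathbb R^J$.

Let $\chi_k$ now be the weights at height $\eta_1$. For $k\notin J$, they are at most $2(\eta_1/\eta_2)^2$ times the weights at height $\eta_2$. Since $\operatorname{Im}g\asymp\sqrt{\kappa+\eta}$,
$$
\Big(\frac{\eta_1}{\eta_2}\Big)^2\frac{K_2}{K_1}\lesssim\Big(\frac{\eta_1}{\eta_2}\Big)^{1/2}\lesssim\Big(\frac{K_1}{K_2}\Big)^{1/3}\to0 .
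$$
So (C1) at height $\eta_1$ remains true with the sum restricted to $J$. Likewise $\sum_{k\in J}\chi_k=K_1(1+o(1))$, and in particular $|J|\gtrsim K_1$.

Write $\theta$ as a normalized standard Gaussian vector. Since $\chi_k\le1$, Chebyshev's inequality gives, with probability $1-O(N^{-c})$ for some $c>0$,
$$
|J|\sum_{k\in J}\chi_k\theta_k^2=K_1(1+o(1)).
$$
Comparing with (C1), we see that $N\varrho^2/|J|\to V(x,y)$ in probability. This ratio is also bounded by a constant with probability $1-O(N^{-c})$. Therefore
$$
\sqrt N\,o_j=\big(N\varrho^2/|J|\big)^{1/2}\,\sqrt{|J|}\,\theta_j\Rightarrow\mathcal N(0,V).
$$
On the good event, every moment of $\sqrt N o_j$ is bounded. The complement has probability $O(N^{-c})$ and contributes $o(1)$, because $No_j^2\prec1$ and $|o_j|\le1$. So all moments converge. ∎

## Appendix D: Proof of Theorem 3

Let $e^a=m^a/|m^a|$, and define
$$
\ell_k^a(w)=N^{2/3}\Big[\lambda_k\Big(B^a+(1-wN^{-1/3})\,e^a(e^a)^T\Big)-2\Big].
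$$
For each $a$, the law of this family given the borders does not depend on them, by orthogonal invariance. Theorem 1.5 of [5] states that it converges to $(-\Lambda_k(w))$, jointly for finitely many $k$ and $w$.

The limiting eigenvalues are simple, and $w$ enters the quadratic form of the operator only through the term $w\varphi(0)^2$ [5]. Analytic perturbation theory [22] then shows that $\Lambda_k$ is differentiable, with
$$
\Lambda_k'(w)=\varphi_{k,w}(0)^2.
$$

### 1. The two edges are asymptotically independent

Condition on the borders. Let $T_a$ be a smooth, compactly supported function of finitely many $\ell_k^a(w)$. It is a Lipschitz function of $B^a$, and the Gaussian covariance identity [19] reads
$$
\operatorname{Cov}(T_0,T_1)=\frac2N\int_0^\rho\mathbb E_{\rho'}\operatorname{Tr}\big[\nabla T_0(B^0)\,\nabla T_1(B^1)\big]\,d\rho'.
$$
Here $\mathbb E_{\rho'}$ refers to the pair with correlation $\rho'$.

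Each gradient is a bounded linear combination of matrices $N^{2/3}uu^T$, where $u$ is an eigenvector of one of the additively spiked matrices. The gradient vanishes unless the corresponding eigenvalues are $2+O(N^{-2/3})$. For such eigenvectors, (4) and (5) with $d=0$ and $r=1$ give $u^0\cdot u^1\prec N^{-1/3}$, uniformly in $\rho'\le\rho$. Therefore
$$
|\operatorname{Cov}(T_0,T_1)|\lesssim N^{-1}\,N^{4/3}\,N^{-2/3+\varepsilon}\to0 .
$$
So $(\ell^0,\ell^1)$ converges to $(-\Lambda^0,-\Lambda^1)$, with $\Lambda^0$ and $\Lambda^1$ independent.

### 2. Passing to the bordered matrices

Let $M^a(w)$ be $M^a$ with its corner shifted to $c^a(w)=c^a-\Delta_a^2(w-w_a)N^{-1/3}$. Put
$$
L_k^a(w)=N^{2/3}\big[\lambda_k(M^a(w))-2\big].
$$
For $\lambda>c^a(w)$, taking a Schur complement shows that $M^a(w)$ has as many eigenvalues above $\lambda$ as
$$
B^a+\frac{|m^a|^2}{\lambda-c^a(w)}\,e^a(e^a)^T .
$$
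For $\lambda=2+O(N^{-2/3})$, the coefficient is $1-(w+o(1))N^{-1/3}$.

Eigenvalues are monotone in this coefficient, and the $\ell^a_k$ are tight. So for each $\delta>0$, with probability tending to one,
$$
\ell_k^a(w+\delta)\le L_k^a(w)\le\ell_k^a(w-\delta).
$$
By continuity of $\Lambda_k$, the pair $(L^0,L^1)$ also converges to $(-\Lambda^0,-\Lambda^1)$ in finite-dimensional distributions.

### 3. From eigenvalues to eigenvectors

The sum $S_k^a=L_1^a+\dots+L_k^a$ is convex in $w$, by Ky Fan's variational formula. The eigenvalues of $M^a$ are almost surely simple when $m^a\neq0$, so
$$
(S_k^a)'(w_a)=-\Delta_a^2N^{1/3}\sum_{l\le k}(\alpha_l^a)^2 .
$$
This derivative lies between the left and right difference quotients of step $\delta$. As $N\to\infty$, these quotients converge jointly to those of $-\sum_{l\le k}\Lambda_l^a$. As $\delta\to0$, both limits tend almost surely to $-\sum_{l\le k}\varphi^a_{l,w_a}(0)^2$. Hence, jointly in $a$ and $k$,
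$$
\Delta_a^2N^{1/3}(\alpha_k^a)^2\Rightarrow\varphi^a_{k,w_a}(0)^2 .
$$

Finally, $h_i^0$ and $h_j^1$ tend to $1$, and $\Psi(1,1)=1/(1-\rho)$. Multiplied by $N^{1/3}$, the error in (6) is $O_\prec(N^{-1/6})$. Squaring (6) gives (10). ∎
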